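\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bd}{\bar d}
\allowdisplaybreaks

\begin{document}
\title{Exact Third-Order Asymptotics for the Kaspi Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Kaspi problem, one description of a source must satisfy two decoders, and side information is known to the encoder and to one decoder. For discrete memoryless sources, Zhou and Motani found the second-order term of the minimum code size under a smoothness assumption. We determine the next term, showing that
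$\log M^*(n,\epsilon)=nR+\sqrt{nV}\rmQ^{-1}(\epsilon)+\kappa\log n+O(1)$,
where $\kappa\in\{\frac12,\frac34,1\}$ is given by a single-letter criterion. For every source and every pair of distortion measures, this holds at all nontrivial distortion levels outside an explicit set contained in finitely many lines. All three values occur, whereas the point-to-point coefficient is always $\frac12$ (Tan, 2026). The value $\frac34$ cannot be attained by a decoder that uses its side information letter by letter. We also find the second-order term without any smoothness assumption. On the exceptional lines it need not have the usual Gaussian form.
\end{abstract}

\section{Introduction}
We study the lossy source coding problem of Kaspi~\cite[Theorem 1]{kaspi}. An encoder observes a source $X^n$ together with side information $Y^n$ and sends one message to two decoders. The first decoder sees only the message and must reproduce $X^n$ within distortion $D_1$. The second also sees $Y^n$ and must achieve distortion $D_2$. Let $M^*(n,\epsilon)$ be the least number of messages with which both succeed with probability at least $1-\epsilon$. Our aim is to find $\log M^*(n,\epsilon)$ up to a bounded term for a discrete memoryless source (DMS).

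\subsection{Related Works}
We begin with point-to-point coding. The second-order term is due to Ingber and Kochman~\cite{ik} and to Kostina and Verd\'u~\cite{kv}. Tan~\cite{tan} recently proved that the third-order term of a DMS is $\frac12\log n+O(1)$ at every interior distortion level. His converse passes to the backward test channel and controls the tilted information and the distortion jointly, using an estimate from~\cite{smg} for sums of independent vectors. Fan~\cite{fan} used a similar change of measure to find the redundancy of variable-length lossy codes.

We turn to problems with side information or several constraints. Kaspi~\cite{kaspi} found the rate-distortion function of the present problem, and Perron, Diggavi and Telatar~\cite{pdt} evaluated it for erased side information. Zhou and Motani~\cite{zm} obtained the second-order term when this function is twice differentiable in the source distribution; see also~\cite{mono}. To our knowledge, theirs is the sharpest expansion available for the Kaspi problem. Second-order terms are also known for conditional rate-distortion~\cite{ltm}, for indirect coding with two distortion constraints~\cite{yssy} and for the Wyner--Ziv problem~\cite{wz}.

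\subsection{Main Contributions}
First, we determine the third-order term (Theorem~\ref{third}). Its coefficient is $\frac12$, $\frac34$ or $1$. The theorem allows zero dispersion and non-unique optimal test channels. It contains the expansion of~\cite{tan} as a special case, and it shows that the erasure example of~\cite{zm} has coefficient $1$. Second, we remove the smoothness assumption from the second-order theorem of~\cite{zm} (Theorem~\ref{second}).

From~\cite{tan} we take the backward change of measure with its exponential weights, and the idea of averaging the random coding bound without truncating its quadratic term. The new difficulty is that the second reproduction is an arbitrary function of the whole sequence $Y^n$. The summands in the converse are therefore dependent, and a decoder can profit from this dependence. We construct a decoder that saves $\frac14\log n$ in this way, determine when such a saving is possible, and prove that no larger saving is.

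\subsection{Organization of the Paper}
Section~\ref{sec:form} formulates the problem. Section~\ref{sec:main} contains the results and examples. Sections~\ref{sec:third} and~\ref{sec:second} prove the two theorems, and Section~\ref{sec:conc} concludes. Four supporting lemmas are proved in the appendices.

\section{Problem Formulation and Existing Results}\label{sec:form}
\subsection*{Notation}
Logarithms are natural, $\rmQ$ is the standard Gaussian tail function and $\|\cdot\|$ is the Euclidean norm. We write $\langle F,v\rangle=\sum_\omega F(\omega)v(\omega)$. Vector inequalities hold coordinatewise. The letters $c,C$ denote positive constants that may change from line to line. They do not depend on $n$, on the code or on the source sequence. Throughout, $n$ is large.

\subsection{The Kaspi Problem}
All alphabets are finite. The pairs $Z_i=(X_i,Y_i)$ are i.i.d.\ with distribution $P$ and support $\calZ$. We put $\calX_y=\{x:(x,y)\in\calZ\}$ and assume it is nonempty for every $y\in\calY$. The distortion measures are $d_k:\calX\times\hat\calX_k\to[0,\infty)$, $k=1,2$. We denote letters of $\hat\calX_1$ by $a$ and letters of $\hat\calX_2$ by $b$, and set
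\[
\bd(x,a,b)=(\bd_1,\bd_2)=\big(d_1(x,a)-D_1,\ d_2(x,b)-D_2\big).
\]

\begin{definition}
An $(n,M)$-code has an encoder $f:\calZ^n\to\{1,\dots,M\}$ and decoders that output $A^n=\phi_1(f(Z^n))$ and $B^n=\phi_2(f(Z^n),Y^n)$. For fixed $\epsilon\in(0,1)$, let $M^*(n,\epsilon)$ be the least $M$ for which some code satisfies
$\Pr\big(\sum_i\bd(X_i,A_i,B_i)\le0\big)\ge1-\epsilon$.
A code is \emph{letterwise} if each $B_i$ depends only on the message, $i$ and $Y_i$.
\end{definition}

A \emph{test channel} is a distribution $\pi$ of $(Z,A,B)$ with $Z$-marginal $P$. Its support is $\Omega_\pi$, and it \emph{uses} the letters $a$ and the triples $(a,y,b)$ that have positive probability. The Kaspi rate-distortion function is
\[
R=\min_{\pi:\ \E_\pi\bd\le0}I(\pi),\qquad I(\pi)=I(Z;A)+I(X;B|Y,A).
\]
Minimizers are called \emph{optimal}. We always assume that the distortion levels are nontrivial:
\begin{equation}\label{slater}
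D_k>\E\big[\min_{\hat x}d_k(X,\hat x)\big]\quad(k=1,2),\qquad R>0 .
\end{equation}
Zhou and Motani~\cite[Section III-C]{zm} assume that $R$ is twice differentiable in the source distribution near $P$, with bounded derivative. They prove that
\begin{equation}\label{known}
\log M^*(n,\epsilon)=nR+\sqrt{nV}\rmQ^{-1}(\epsilon)+o(\sqrt n),
\end{equation}
where $V$ is the variance of their distortion-tilted information density.

\section{Main Results}\label{sec:main}
\subsection{Optimal Test Channels and the Distortion-Tilted Information Density}
For $\lambda\in[0,\infty)^2$ and $\jmath:\calZ\to\bbR$, let
\[
\nu(a,y,b)=\sum_{x\in\calX_y}P(x,y)e^{\jmath(x,y)-\lambda\cdot\bd(x,a,b)},\qquad
\nu(a,y)=\max_b\nu(a,y,b),\qquad \nu(a)=\sum_y\nu(a,y).
\]
Call $(\lambda,\jmath)$ \emph{feasible} if $\nu(a)\le1$ for all $a$. For a feasible pair, define two backward channels and a penalty by
\[
W(y|a)=\frac{\nu(a,y)}{\nu(a)},\qquad
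W(x|a,y,b)=\frac{P(x,y)e^{\jmath-\lambda\cdot\bd}}{\nu(a,y,b)},\qquad
\rho(a,y,b)=\log\frac{\nu(a,y)}{\nu(a)\nu(a,y,b)}\ge0 .
\]
The channels have full support on $\calY$ and $\calX_y$ respectively, and
\begin{equation}\label{back}
P(z)e^{\jmath(z)-\lambda\cdot\bd}=e^{-\rho(a,y,b)}W(y|a)W(x|a,y,b).
\end{equation}
A letter $a$ is \emph{tight} if $\nu(a)=1$. A triple is \emph{tight} if $\rho(a,y,b)=0$, that is, if $a$ is tight and $b$ maximizes $\nu(a,y,\cdot)$.

\begin{lemma}[Properties of optimal test channels]\label{dual}
The maximum of $\E\jmath(Z)$ over feasible pairs is $R$. Let $(\lambda,\jmath)$ be a maximizer, which we call a \emph{dual solution}.
\begin{enumerate}
\item[(i)] A test channel $\pi$ is optimal if and only if $\E_\pi\bd\le0$, $\E_\pi[\rho-\lambda\cdot\bd]=0$, and its conditional distributions of $Y$ given $A$ and of $X$ given $(A,Y,B)$ are the channels $W$. In that case $\pi$ uses only tight triples, $\lambda\cdot\E_\pi\bd=0$, and
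\begin{equation}\label{fwd}
\pi(z,a,b)=P(z)\pi(a)\pi(b|a,y)e^{\jmath(z)-\lambda\cdot\bd}.
\end{equation}
\item[(ii)] If $\pi$ is optimal, then $\lambda\cdot\bd$ is not a function of $z$ alone on $\Omega_\pi$. In particular $\lambda\ne0$.
\item[(iii)] Let $\lambda_2>0$ and let $(a,y,b)$ and $(a,y,b')$ be tight. If $d_2(\cdot,b)-d_2(\cdot,b')$ is constant on $\calX_y$, or has mean zero under $W(\cdot|a,y,b')$, then it vanishes on $\calX_y$.
\end{enumerate}
\end{lemma}
The duality statement and part (i) are forms of the optimality conditions in~\cite{csiszar,zm}. Appendix~A gives a proof that needs no differentiability. By~\eqref{fwd}, $\jmath$ is the distortion-tilted information density of~\cite{zm} whenever the latter is defined.

\begin{definition}
The pair $(D_1,D_2)$ is \emph{regular} if the following holds for every optimal $\pi$ with $\E_\pi\bd=0$ and every $\eta\in\bbR^2$: if $\eta\cdot\bd$ is a function of $z$ alone on $\Omega_\pi$, then it is zero there.
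\end{definition}

\begin{lemma}\label{reg}
Among the pairs satisfying~\eqref{slater}, the following hold.
\begin{enumerate}
\item[(i)] For fixed $(P,d_1,d_2)$, the pairs that are not regular lie on finitely many straight lines.
\item[(ii)] Suppose $P$ has full support, $\hat\calX_1=\hat\calX_2=\calX$ and both distortions are Hamming. Then every pair with $D_1<1-\max_xP_X(x)$ and $D_2<1-\sum_y\max_xP(x,y)$ is regular.
\item[(iii)] The dual solutions form a compact segment, possibly a single point. At a regular pair they all have the same $\jmath$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~B.

\subsection{Third-Order Asymptotics for DMSes}
Let $(D_1,D_2)$ be regular. Fix a dual solution, \emph{choosing one with $\lambda_1\lambda_2=0$ if there is one}. For $\theta=(\theta_0,\theta_1,\theta_2)\in\bbR^3$, put
\[
V=\mathrm{Var}[\jmath(Z)],\qquad T=(\jmath-R,\ \bd_1,\ \bd_2),\qquad
\mu_\theta(a,y,b)=\sum_xW(x|a,y,b)\,\theta\cdot T(x,y,a,b).
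\]
The third-order term is decided by two conditions.
\begin{enumerate}
\item[(C1)] There are an optimal $\pi$ and a $\theta$ with $(\theta_1,\theta_2)\ne0$ such that $\theta\cdot T$ is a function of $a$ alone on $\Omega_\pi$.
\item[(C2)] There are an optimal $\pi$ and a $\theta$ such that $\theta\cdot T$ is a function of $(a,y)$ alone on $\Omega_\pi$, and $\mu_\theta(a^*,y^*,b)\ne\mu_\theta(a^*,y^*,b')$ for two tight triples $(a^*,y^*,b)$ and $(a^*,y^*,b')$. These triples need not be used by $\pi$.
\end{enumerate}
By Lemma~\ref{dual}(i), the optimal test channels form a polytope. Both conditions can be checked at its vertices by linear algebra. Define
\[
\kappa=\begin{cases}
1/2&\text{if $\lambda_1\lambda_2=0$ or (C1) holds},\\
3/4&\text{if $\lambda_1\lambda_2>0$, (C1) fails and (C2) holds},\\
1&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{third}
For every regular pair $(D_1,D_2)$ and every $\epsilon\in(0,1)$,
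\[
\log M^*(n,\epsilon)=nR+\sqrt{nV}\rmQ^{-1}(\epsilon)+\kappa\log n+O(1).
\]
If only letterwise codes are allowed, the same expansion holds, except that the value $\kappa=3/4$ is replaced by $1$.
\end{theorem}
The proof is in Section~\ref{sec:third}. If $D_k>\max d_k$ for one $k$, then the pair is regular and $\lambda_k=0$. For $k=2$ we recover the expansion of~\cite{tan}. For $k=1$ we find that conditional rate-distortion~\cite{ltm} also has third-order term $\frac12\log n$.

The intuition for the three values is as follows. When both multipliers are positive, both total distortions must fall within $O(1)$ of their thresholds, and each ordinarily costs a factor $\sqrt n$. Under (C1), the composition of the codeword fixes one linear combination, which removes one factor. Under (C2), that combination fluctuates by about $\sqrt n$, but the second decoder can see the fluctuation. It cancels it by switching between $b$ and $b'$ in about $\sqrt n$ positions. The switches add new noise of size $n^{1/4}$, so one factor $\sqrt n$ becomes $n^{1/4}$.

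\subsection{Second-Order Asymptotics Without Smoothness}
Let $\jmath^{(0)}$ and $\jmath^{(1)}$ belong to the two endpoints of the segment of dual solutions. Let $(G_0,G_1)$ be a centered Gaussian vector with the covariance of $(\jmath^{(0)}(Z),\jmath^{(1)}(Z))$.

\begin{theorem}\label{second}
For every pair satisfying~\eqref{slater} and every $\epsilon\in(0,1)$,
\[
\log M^*(n,\epsilon)=nR+L^*\sqrt n+o(\sqrt n),\qquad
L^*=\min\{L:\Pr(G_0\le L,\,G_1\le L)\ge1-\epsilon\}.
\]
\end{theorem}
The proof is in Section~\ref{sec:second}. If $R$ is differentiable in the source distribution at $P$, then $\jmath^{(0)}=\jmath^{(1)}$ by~\eqref{support} below, and we recover~\eqref{known}.

\subsection{Numerical Examples}
In the first two examples, $X$ is binary, both distortions are Hamming, and $Y$ is obtained from $X$ by an erasure $\rme$ of probability $p$. We list $\calZ$ in the order $(0,0),(1,1),(0,\rme),(1,\rme)$. With $s_k=e^{-\lambda_k}$ and $\beta(z)=P(z)e^{\jmath(z)+\lambda_1D_1+\lambda_2D_2}$,
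\[
\nu(a,y,b)=\sum_x\beta(x,y)\,s_1^{1\{x\ne a\}}s_2^{1\{x\ne b\}}.
\]
In each example we give a feasible pair and a test channel satisfying the conditions of Lemma~\ref{dual}(i). Both are then optimal, by identity~\eqref{gap} in Appendix~A.

The optimal channel turns out to be unique. It uses both values of $A$, with $B=Y$ if $Y\ne\rme$ and $B=A$ otherwise. On its support, changing $a$ from $0$ to $1$ changes $\theta\cdot T$ by $(\theta_1,-\theta_1,\theta_1+\theta_2,-\theta_1-\theta_2)$. This vector is constant only if $\theta_1=\theta_2=0$. Hence the pair is regular, (C1) fails, and the dual solution is unique by~\eqref{fwd}.

\subsubsection{Coefficient $1$}
Let $X$ be uniform, as in~\cite{pdt,zm}. Put $q_1=(D_1-D_2)/(1-p)$ and $q_2=D_2/p$, and suppose that $0<q_2<q_1<\frac12$. This is the interior of the region treated in~\cite{zm}. Take $A$ uniform and
\[
s_1=\frac{q_1}{1-q_1},\quad s_1s_2=\frac{q_2}{1-q_2},\quad
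\beta(x,x)=(1-p)(1-q_1),\quad\beta(x,\rme)=p(1-q_2).
\]
Then $\nu(a)=1$ for both $a$, the source marginal is $P$, and the distortions are $D_1$ and $D_2$. The value of $P(0,0)$ forces $A$ to be uniform. Since $s_2<1$ and $1+s_1s_2>s_1+s_2$, each $(a,y)$ has exactly one tight $b$. So (C2) fails, and the third-order term is $\log n$.

\subsubsection{Coefficient $3/4$}
Let $P_X(0)=\frac4{13}$, $p=\frac6{55}$, $D_1=\frac{119}{429}$ and $D_2=\frac{14}{715}$. Take
\[
s_1=\tfrac12,\qquad s_2=\tfrac14,\qquad\beta=\tfrac1{195}(98,126,32,16).
\]
The values of $195\,\nu(a,\rme,b)$ at $(a,b)=(0,0),(0,1),(1,0),(1,1)$ are $34,16,20,20$, and $\nu(a)=1$ for both $a$. With $B$ as above, the backward distributions of $Z$ given $A=0$ and $A=1$ are
\[
\tfrac1{195}(98,63,32,2)\quad\text{and}\quad\tfrac1{195}(49,126,4,16).
\]
Mixing them with weights $\frac1{11}$ and $\frac{10}{11}$ gives $P=\frac1{2145}(588,1323,72,162)$ and the distortions $D_1,D_2$. The value of $P(0,0)$ forces these weights. The value of $P(0,\rme)$ then excludes any use of the remaining tight triple $(1,\rme,0)$.

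On the support, $d_1-d_2=1\{y\ne\rme,\,y\ne a\}$ is a function of $(a,y)$. Its backward mean is $0$ at $(1,\rme,1)$ and $\frac35$ at $(1,\rme,0)$. Thus (C2) holds. The third-order term is $\frac34\log n$, while letterwise codes need $\log n$.

\subsubsection{A non-Gaussian second-order term}
Let $Y$ be constant and let $X=(X',X'')$ be two independent fair bits. For binary $a,b$, put $d_1=1\{x'\ne a\}+x''$ and $d_2=1\{x'\ne b\}+1-x''$. Let $D_1=D_2=q+\frac12$ with $0<q<\frac12$. Then $R=\log2-H_b(q)$, where $H_b$ is the binary entropy. The dual solutions are given by $\lambda_1+\lambda_2=\log\frac{1-q}q$ and $\jmath=R+(\lambda_1-\lambda_2)(x''-\frac12)$. Hence $G_1=-G_0$ and
\[
L^*=\tfrac12\log\tfrac{1-q}{q}\cdot\rmQ^{-1}(\epsilon/2).
\]
So~\eqref{known} can fail at a pair that is not regular.

\section{Proof of Third-Order Asymptotics (Theorem~\ref{third})}\label{sec:third}
A \emph{codeword} is a pair $(a^n,\phi)$ with $\phi:\calY^n\to\hat\calX_2^n$. For a source sequence $z^n$, let $b^n=\phi(y^n)$, let $N\in\mathbb Z^{\calZ}$ be its vector of letter counts, and put
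\[
J=\sum_i\jmath(z_i),\qquad S=(S_1,S_2)=\sum_i\bd(x_i,a_i,b_i),\qquad u=\frac{N-nP}{\sqrt n}.
\]
The codeword \emph{covers} $z^n$ if $S\le0$. Thus $M^*(n,\epsilon)$ is the least number of codewords that together cover a set of probability at least $1-\epsilon$. We call $z^n$ and $N$ \emph{typical} if $\|N-nP\|\le\delta n$, where $\delta>0$ is a sufficiently small constant. The atypical sequences have probability at most $Ce^{-cn}$.

We need two local estimates, proved in Appendices~C and~D.

\begin{lemma}\label{upper}
Let $U$ be a sum of independent, uniformly bounded random vectors, with mean $\mu$ and covariance $\Sigma$. For every point $w$ and unit vector $\theta$, with $\sigma^2=\theta^{\mathsf T}\Sigma\theta$,
\[
\Pr(\|U-w\|_\infty\le1)\le\frac{C}{\sqrt{\det(\Id+\Sigma)}}\exp\Big(-\frac{|\theta\cdot(w-\mu)|}{1+\sigma}\Big).
\]
Here $C$ depends only on the dimension and the bound on the summands.
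\end{lemma}

\begin{lemma}\label{lower}
Fix a test channel $\pi$ and functions $F:\Omega_\pi\to\bbR^k$ and $F':\Omega_\pi\to\bbR$. Let $\Gamma$ be the count vector of $n$ independent samples from $\pi$. Suppose that $v\in\bbR^{\Omega_\pi}$, that $\|v\|\le cn$, and that the $z$-marginal $N$ of $n\pi+v$ is an integer vector with sum $n$. Then the event
\[
\Gamma\text{ has $z$-marginal }N,\qquad\|\langle F,\Gamma-n\pi-v\rangle\|\le C,\qquad\langle F',\Gamma-n\pi-v\rangle\le C
\]
has probability at least $c\,n^{-(|\calZ|-1+k)/2}e^{-C\|v\|^2/n}$.
\end{lemma}

\subsection{Achievability Coding Theorem}
Say that a codeword \emph{nearly covers} $z^n$ if $S_1,S_2\le C_1$, for a constant $C_1$. We use two operations on random codewords.

\emph{Symmetrization} applies a uniformly random permutation to the positions. Afterwards, the probability of nearly covering a given $z^n$ equals the original probability of nearly covering $Z^n\sim P^n$, conditioned on $Z^n$ having the same counts as $z^n$.

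\emph{Padding} turns near covering into covering. By~\eqref{slater}, there is a fixed source word $z_*$, with counts $N_*$, and there are reproduction words for it with $S_1,S_2\le-C_1$. Append these reproduction words to a shorter codeword and symmetrize. If $z^n$ is typical, the permutation places $z_*$ in the appended positions with probability at least $c$. So if the shorter codeword nearly covers each sequence with counts $N-N_*$ with probability $p$, the new one covers $z^n$ with probability at least $cp$.

\begin{lemma}[Covering lemma]\label{cover}
For every real $t_0$ there is a random codeword that covers each typical $z^n$ with probability at least
\begin{equation}\label{pz}
p(z^n)=c\,n^{-\kappa}(1+|J-t_0|)^{-2}e^{-J-C\|u\|^2},
\end{equation}
with constants independent of $t_0$. The codeword can be taken letterwise if $\kappa=3/4$ is replaced by $1$.
\end{lemma}

\begin{proof}
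Bounded changes of $n$ and $N$ affect only the constants in~\eqref{pz}. By Stirling's formula, each typical $N$ has probability at most $Cn^{-(|\calZ|-1)/2}$. In view of the two operations, it suffices to find a random codeword, independent of $Z^n\sim P^n$, such that for all typical $N$,
\begin{equation}\label{goal}
\Pr(Z^n\text{ has counts }N\text{ and is nearly covered})\ge\frac{c\,n^{-\kappa}\,\Xi(N)}{(1+|J-t_0|)^{2}},
\qquad\Xi(N)=n^{-(|\calZ|-1)/2}e^{-J-C\|u\|^2}.
\end{equation}

\emph{Step 1: i.i.d.\ codewords.} Let $\pi$ be optimal. Independently for each $i$, draw $A_i\sim\pi(a)$, and draw $\Psi_i(y)\sim\pi(\cdot|A_i,y)$ for every $y$. Set $B_i=\Psi_i(Y_i)$. By~\eqref{fwd}, the law of $(Z^n,A^n,B^n)$ has density $e^{-J+\lambda\cdot S}$ with respect to $\pi^n$.

Consider the linear map that sends $v\in\bbR^{\Omega_\pi}$ to its $z$-marginal and to the numbers $\langle\bd_k,v\rangle$, for those $k$ with $\E_\pi\bd_k=0$. A vector orthogonal to its range is a relation $\sum_k\eta_k\bd_k=f(z)$ on $\Omega_\pi$. Every such relation has $f=0$. This follows from regularity if both $k$ occur, and from Lemma~\ref{dual}(ii) if only one does. Hence there is a $v$ with marginal $N-nP$, with $\langle\bd_k,v\rangle=0$ for these $k$, and with $\|v\|\le C\|N-nP\|$. For a remaining $k$ we have $\langle\bd_k,n\pi+v\rangle\le0$, since $\delta$ is small.

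If $\lambda_1\lambda_2=0$, apply Lemma~\ref{lower} with $F$ the coordinate of $\bd$ whose multiplier is positive, and $F'$ the other coordinate. On the resulting event $|\lambda\cdot S|\le C$, so~\eqref{goal} holds with $\kappa=1/2$.

From now on $\lambda_1\lambda_2>0$, so that $\E_\pi\bd=0$. Lemma~\ref{lower} with $F=\bd$ gives
\begin{equation}\label{iid}
\Pr(\text{counts }N,\ \|S\|\le C_1)\ge c\,n^{-1}\Xi(N).
\end{equation}
This is~\eqref{goal} with $\kappa=1$.

\emph{Step 2: condition (C1).} Let $\theta\cdot T=h(a)$ on $\Omega_\pi$. Suppose first that $h$ is constant. By regularity, $\theta_1\bd_1+\theta_2\bd_2=0$ on $\Omega_\pi$. One coordinate of $\bd$ is then a multiple of the other, so a scalar $F$ suffices in Step~1. This gives $\kappa=1/2$.

If $h$ is not constant, we restrict the codeword to a shell, as in cost-constrained random coding~\cite[Chapter 7]{gallager}. Draw an integer \emph{level} $t$ with probability proportional to $(1+|t-t_0|)^{-2}$. Then draw the i.i.d.\ codeword conditioned on
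\[
\Big|\sum_ih(A_i)-\theta_0(t-nR)\Big|\le C_2,\qquad C_2=(1+C_1)\|\theta\|.
\]
If this event is impossible, use any letterwise codeword. By Lemma~\ref{upper}, the event has probability at most $C/\sqrt n$. For $t=\lfloor J\rfloor$ it contains the event in~\eqref{iid}. Conditioning therefore multiplies that bound by $c\sqrt n$, which gives~\eqref{goal} with $\kappa=1/2$. All codewords so far are letterwise.

\emph{Step 3: (C1) fails and (C2) holds.} Let $\theta\cdot T=g(a,y)$ on $\Omega_\pi$. Choose maps $\psi,\psi':\calY\to\hat\calX_2$ that form tight triples with $a^*$ at every $y$, agree off $y^*$, and take the values $b$ and $b'$ at $y^*$. By~\eqref{back},
\[
W_\psi(z)=P(z)e^{\jmath(z)-\lambda\cdot\bd(x,a^*,\psi(y))}
\]
is a probability distribution, and so is $W_{\psi'}$. Let $\alpha$ and $\alpha+\gamma$ be the corresponding means of $\theta\cdot T$. By (C2), $\gamma\ne0$.

Draw the level $t$ as in Step~2, and let $m=\lceil\sqrt n\rceil$. Use the i.i.d.\ codeword on the first $n-m$ positions, and the letter $a^*$ on the last $m$. The second decoder computes $G=\sum_{i\le n-m}g(A_i,Y_i)$. Among the multiples $j\in[0,m]$ of a large integer constant $j_0$, it selects one that minimizes
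\begin{equation}\label{select}
|G+m\alpha+j\gamma-\theta_0(t-nR)|.
\end{equation}
It applies $\psi'$ in the first $j$ of the last $m$ positions, and $\psi$ in the others.

Fix $N$ and $t=\lfloor J\rfloor$. For each admissible $j$, consider the decoder that always uses that $j$. For this decoder, let $\calE_j$ be the event
\begin{equation}\label{Ej}
\text{counts }N,\qquad\|S\|\le C_1,\qquad\Big|\sum_{i>n-m}\theta\cdot T_i-m\alpha-j\gamma\Big|\le C_3,
\end{equation}
where $T_i=T(Z_i,A_i,B_i)$. On $\calE_j$, the quantity~\eqref{select} is at most $C_2+C_3$. Take $j_0|\gamma|>2(C_2+C_3)$. Then the actual decoder selects $j$ on $\calE_j$. So the events $\calE_j$ are disjoint, and each implies near covering.

Let $\Pr_j$ be the product law with factors $\pi$ in the first block and $W_{\psi'}$ or $W_\psi$ in the second. Then $\Pr(\calE_j)\ge ce^{-J}\Pr_j(\calE_j)$. Under $\Pr_j$, the last expression in~\eqref{Ej} is a centered sum of $m$ bounded independent terms, with variance $\sigma^2\le Cm$. For a large constant $C_3$, it lies in $[-C_3,C_3]$ with probability at least $c/\sqrt m$. This follows from Chebyshev's inequality if $\sigma\le C_3/2$, and from the Berry--Esseen theorem otherwise.

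Now condition on the last block, which has counts $N''$ and distortion sum $S''$. The linear map of Step~1 is onto, because a nonzero relation would give (C1). Choose $v$ with marginal $N-N''-(n-m)P$, with $\langle\bd,v\rangle=-S''$, and with $\|v\|^2\le Cn(1+\|u\|^2)$. Lemma~\ref{lower}, applied to the first block with $F=\bd$, yields
\[
\Pr(\calE_j)\ge c\,m^{-1/2}n^{-1}\Xi(N).
\]
There are at least $m/j_0$ values of $j$. Summing over them and multiplying by the probability of the level $t$ gives~\eqref{goal} with $\kappa=3/4$.
\end{proof}

Draw $M$ independent codewords as in Lemma~\ref{cover}. A typical $z^n$ is left uncovered with probability at most $\min\{1,1/(Mp(z^n))\}$.

Suppose $V>0$, and take $M=\lceil n^\kappa e^{t_0}\rceil$. If $s=t_0-J\ge0$, then $Mp\ge ce^{s/2-C\|u\|^2}$. Treating $s\le4C\|u\|^2$ and $s>4C\|u\|^2$ separately gives
\[
\min\{1,1/(Mp)\}\le C\,\frac{1+\|u\|^4}{(1+s)^2}.
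\]
For every unit interval $\mathcal I$ we have $\E[(1+\|u\|^4)1\{J\in\mathcal I\}]\le C/\sqrt n$. To see this, write $u=u'+u''$ according to the two halves of the sequence, so that $\|u\|^4\le8\|u'\|^4+8\|u''\|^4$. Both terms have bounded mean. Given either half, $\Pr(J\in\mathcal I)\le C/\sqrt n$ by Lemma~\ref{upper}.

Summing over unit intervals of $s$ and using the Berry--Esseen theorem, we find a code whose failure probability is at most
\[
\Pr(J>t_0)+\frac C{\sqrt n}\le\rmQ\Big(\frac{t_0-nR}{\sqrt{nV}}\Big)+\frac{C'}{\sqrt n}.
\]
This is at most $\epsilon$ for some $t_0=nR+\sqrt{nV}\rmQ^{-1}(\epsilon)+O(1)$.

If $V=0$, then $J=nR$. Take $t_0=nR$ and $M=\lceil C_4n^\kappa e^{nR}\rceil$. Since $\E\|u\|^2\le1$, we have $\|u\|^2\le2/\epsilon$ with probability at least $1-\epsilon/2$. On this event, $1/(Mp)\le\epsilon/2$ for a large constant $C_4$. This completes the achievability proof.

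\subsection{Converse Coding Theorem}
In this subsection we delete coordinate $0$ of $T$ if $V=0$, and coordinate $k$ if $\lambda_k=0$. Let $r$ be the number of remaining coordinates. Put $\omega_n=n^{-1/2}$ if $V>0$ and $\omega_n=1$ otherwise. The next lemma limits what the second decoder can gain by adapting to $Y^n$.

\begin{lemma}\label{anti}
Fix an optimal $\pi$ and $\delta'>0$. Take at most $n$ tight letters $a_i$, and let $Y_i\sim W(\cdot|a_i)$ be independent. Let the $b_i$ be any functions of the whole vector $\mathbf Y$ such that every triple $(a_i,Y_i,b_i)$ is tight. Given $\mathbf Y$, let $X_i\sim W(\cdot|a_i,Y_i,b_i)$ be independent. Put $U=\sum_iT(Z_i,a_i,b_i)$, and let $\calE_\pi$ be the event that every triple used by $\pi$ occurs at least $\delta'n$ times. Then for all $w\in\bbR^r$,
\[
\Pr(\calE_\pi,\ \|U-w\|_\infty\le1)\le C\omega_nn^{-\kappa}.
\]
If each $b_i$ depends only on $Y_i$, the value $\kappa=3/4$ may be replaced by $1$.
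\end{lemma}

\begin{proof}
We may assume that $\calE_\pi$ has positive probability. Then every letter used by $\pi$ occurs at least $\delta'n$ times among the $a_i$.

Suppose first that $\lambda_2=0$, which is the case treated in~\cite{tan}. Neither $W$ nor $T$ depends on $b$, so the summands are independent. Their total covariance is at least $cn\,\Id$, unless $\theta\cdot T=h(a)$ on $\Omega_\pi$ for some $\theta\ne0$. In such a relation $\theta_1\ne0$, because coordinate $0$ is present only if $V>0$. Then $\nu(a)$ is proportional to $e^{-\lambda_1h(a)/\theta_1}$ on the used letters. Tightness makes $h$ constant, which contradicts Lemma~\ref{dual}(ii). Lemma~\ref{upper} now gives the bound $Cn^{-r/2}=C\omega_nn^{-1/2}$.

From now on $\lambda_2>0$. Call a tight triple \emph{quiet} for $\theta$ if $\theta\cdot T$ is constant in $x\in\calX_y$ at that triple. Lemma~\ref{dual}(iii) implies that
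\begin{equation}\label{quiet}
\text{$\theta\cdot T$ has the same value at all quiet triples with the same $(a,y)$.}
\end{equation}
Let $K\subseteq\bbR^r$ be the space of those $\theta$ for which every triple used by $\pi$ is quiet.

\emph{Step 1: the projection of $K$ to the distortion coordinates is not onto.} Suppose it is onto. Then $\lambda_1d_1(x,a)=g_1(a,y)+c_1\jmath(z)$ for all $z$ and all used $a$, with some function $g_1$ and real number $c_1$. This is trivially true if $\lambda_1=0$. Thus $\nu(a,y,b)$ is $e^{-g_1(a,y)}$ times a function of $(y,b)$. In particular, the maximizers $b$ of $\nu(a,y,\cdot)$ are the same for all used $a$.

Also, for some real $c_2$, the function $d_2-c_2\jmath$ is constant in $x$ at every used triple. If $(a,y,b)$ and $(a',y,b')$ are used, it follows that $(a,y,b')$ is tight and that $d_2(\cdot,b)-d_2(\cdot,b')$ is constant on $\calX_y$. By Lemma~\ref{dual}(iii), the constant is zero. So $d_2$ is a function of $z$ on $\Omega_\pi$.

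If $\lambda_1=0$, this contradicts Lemma~\ref{dual}(ii). If $\lambda_1>0$, it provides a map $\psi$ with $\E d_2(X,\psi(Y))\le D_2$. Replacing $B$ by $\psi(Y)$ never increases $I$, so $R$ is unchanged when $D_2$ is raised above $\max d_2$. A dual solution at the raised level has $\lambda_2=0$, and it is therefore also a dual solution at the original level. This contradicts our choice of dual solution.

\emph{Step 2: conditioning on $\mathbf Y$.} Let $\iota=1$ if $V>0$ and $\jmath$ depends only on $y$, and let $\iota=0$ otherwise. The kernel of the projection in Step~1 has dimension $\iota$. Hence either $\dim K=\iota$, or $\dim K=\iota+1$ and both multipliers are positive.

If $\iota=1$, let $\calH$ be the event $|U_0-w_0|\le1$, which depends only on $\mathbf Y$. If $\iota=0$, let $\calH$ be the sure event. Lemma~\ref{upper} gives $\Pr(\calH)\le Cn^{-\iota/2}$.

Let $\mu$ and $\Sigma$ be the conditional mean and covariance of $U$ given $\mathbf Y$. On $\calE_\pi$, we have $\xi^{\mathsf T}\Sigma\xi\ge cn\,\mathrm{dist}(\xi,K)^2$ for all $\xi$. Let $\Sigma_K$ be the restriction of this quadratic form to $K$. The Schur complement of $\Id+\Sigma_K$ in $\Id+\Sigma$ is then at least $cn\,\Id$, so
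\begin{equation}\label{det}
\det(\Id+\Sigma)\ge c\,n^{r-\dim K}\det(\Id+\Sigma_K).
\end{equation}
If $\dim K=\iota$, Lemma~\ref{upper} bounds the probability in question by $Cn^{-(r-\iota)/2}\Pr(\calH)\le Cn^{-r/2}$, which suffices.

It remains to treat $\dim K=\iota+1$, where $\omega_n=n^{-(r-2)/2}$. Fix a unit vector $\theta\in K$ with $(\theta_1,\theta_2)\ne0$, and let $\sigma^2=\theta^{\mathsf T}\Sigma\theta$. Since $\det(\Id+\Sigma_K)\ge1+\sigma^2$, Lemma~\ref{upper} and~\eqref{det} bound the probability by
\[
Cn^{-(r-1-\iota)/2}\,\E[1_\calH\,\zeta],\qquad
\zeta=\frac1{1+\sigma}\exp\Big(-\frac{|\theta\cdot(w-\mu)|}{1+\sigma}\Big).
\]
We must show that
\begin{equation}\label{need}
\E[1_\calH\,\zeta]\le Cn^{-\iota/2}\,n^{1/2-\kappa}.
\end{equation}
For $\kappa=1/2$ this follows from $\zeta\le1$. So assume that (C1) fails.

\emph{Step 3: the exponent $3/4$.} For each tight $a$ and each $y$, let $g(a,y)=\mu_\theta(a,y,b)$ for a tight triple $(a,y,b)$, chosen quiet if possible. By~\eqref{quiet}, $\theta\cdot T=g(a,y)$ at every quiet triple, and in particular on $\Omega_\pi$. Put
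\[
\Delta=\theta\cdot w-\sum_ig(a_i,Y_i).
\]
This variable does not depend on the choice of the $b_i$. Let $\mathbf Y'$ consist of those $Y_i$ for which $a_i$ is not used by $\pi$. For every unit interval $\mathcal I$,
\begin{equation}\label{spread}
\Pr(\calH,\ \Delta\in\mathcal I\mid\mathbf Y')\le Cn^{-(1+\iota)/2}.
\end{equation}
Indeed, since (C1) fails, no nonzero combination of $g$ and (if $\iota=1$) $\jmath$ is a function of $a$ alone on $\Omega_\pi$. The corresponding sum over the positions with used letters thus has covariance at least $cn\,\Id$, and Lemma~\ref{upper} applies.

A quiet position contributes nothing to $\theta\cdot\mu-\sum_ig(a_i,Y_i)$. Any other position contributes at most $C$ in absolute value, and it contributes at least $c$ to $\sigma^2$. Hence
\[
|\theta\cdot(w-\mu)-\Delta|\le C_5\sigma^2 .
\]
If $|\Delta|\le2C_5\sigma^2$, then $\zeta\le(1+\sigma)^{-1}\le C(1+|\Delta|)^{-1/2}$. Otherwise $|\theta\cdot(w-\mu)|\ge|\Delta|/2$, and $\zeta\le C(1+|\Delta|)^{-1}$. Splitting at $|\Delta|=\sqrt n$ and using~\eqref{spread}, we get
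\[
\E[1_\calH\,\zeta]\le Cn^{-(1+\iota)/2}\sum_{0\le j\le\sqrt n}(1+j)^{-1/2}+Cn^{-1/4}\Pr(\calH)\le Cn^{-\iota/2-1/4}.
\]
This is~\eqref{need} for $\kappa=3/4$.

\emph{Step 4: the exponent $1$.} Suppose that (C2) also fails. Then $\mu_\theta=g$ at all tight triples, so $\theta\cdot(w-\mu)=\Delta$.

We claim that whether a tight triple is quiet depends only on $(a,y)$. This is clear if $\theta_2=0$. Otherwise, let $(a,y,b)$ be quiet and let $(a,y,b')$ be tight. Then
\[
0=\mu_\theta(a,y,b')-\mu_\theta(a,y,b)=\theta_2\sum_xW(x|a,y,b')\big(d_2(x,b')-d_2(x,b)\big).
\]
By Lemma~\ref{dual}(iii), the two distortions agree on $\calX_y$. This proves the claim.

Consequently every position whose letter $a_i$ is used by $\pi$ is quiet. The number $\ell$ of positions that are not quiet is then a function of $\mathbf Y'$, and $c\ell\le\sigma^2\le C\ell$. By~\eqref{spread},
\[
\E[1_\calH\,\zeta\mid\mathbf Y']\le Cn^{-(1+\iota)/2}\sum_{j\ge0}\frac{e^{-cj/(1+\sqrt\ell)}}{1+\sqrt\ell}\le Cn^{-(1+\iota)/2}.
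\]
This is~\eqref{need} for $\kappa=1$.

\emph{Step 5: letterwise decoders.} Let $b_i=\psi_i(Y_i)$, let $\lambda_1\lambda_2>0$, and suppose that (C1) fails. The summands of $U$ are independent. Each triple $(a,y,b)$ used by $\pi$ arises from a pair $(a,\psi)$ with $\psi(y)=b$ that occurs at least $cn$ times. If $\theta\cdot T$ has zero variance for each of these pairs, then by~\eqref{quiet} it is a function of $a$ on $\Omega_\pi$, and so $\theta=0$. The covariance of $U$ is thus at least $cn\,\Id$, and Lemma~\ref{upper} gives the bound $C\omega_nn^{-1}$.
\end{proof}

We now bound the probability covered by an arbitrary codeword $(a^n,\phi)$. We claim that for every real $t$,
\begin{equation}\label{ball}
\Pr\big(Z^n\text{ is typical and covered},\ t\le J<t+1\big)\le Ce^{-t}\omega_nn^{-\kappa}.
\end{equation}
Define a law $\tilde P$ by drawing $Y_i\sim W(\cdot|a_i)$ independently, setting $b^n=\phi(Y^n)$, and then drawing $X_i\sim W(\cdot|a_i,Y_i,b_i)$ independently. With $\rho_i=\rho(a_i,y_i,b_i)$, equation~\eqref{back} gives
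\begin{equation}\label{com}
P^n(z^n)=e^{-J}e^{-\Lambda}\tilde P(z^n),\qquad\Lambda=\sum_i\rho_i-\lambda\cdot S .
\end{equation}
On covered sequences $\Lambda\ge0$.

Let $\hat\pi$ be the joint type of $(z^n,a^n,b^n)$. By Hoeffding's inequality, applied first to $Y^n$ and then to $X^n$ given $Y^n$, the bounds
\[
|\hat\pi(a,y)-\hat\pi(a)W(y|a)|\le\delta,\qquad|\hat\pi(x,y,a,b)-\hat\pi(a,y,b)W(x|a,y,b)|\le\delta
\]
hold for all letters outside an event of $\tilde P$-probability $Ce^{-cn}$. At a cost of $Ce^{-t-cn}$ in~\eqref{ball}, we may therefore assume these bounds, and also that $\Lambda\le\delta n$.

These conditions, together with typicality and $S\le0$, confine $\hat\pi$ to a compact set. As $\delta\downarrow0$, these sets decrease to the set of optimal test channels, by Lemma~\ref{dual}(i). The latter is covered by finitely many of the open sets $\{\pi':\pi'>\pi/2\text{ on }\Omega_\pi\}$ with $\pi$ optimal. So for small $\delta$ and $\delta'$, one of finitely many events $\calE_\pi$ occurs. It remains to bound
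\begin{equation}\label{weighted}
\tilde\E\big[e^{-\Lambda}\,1\{\calE_\pi,\ S\le0,\ t\le J<t+1\}\big].
\end{equation}

Condition on the $Y_i$ at the positions where $a_i$ is not tight, and discard those positions. At every other position whose triple is not tight, replace $b_i$ by a fixed maximizer of $\nu(a_i,Y_i,\cdot)$ and redraw $X_i$ accordingly. The new system is as in Lemma~\ref{anti}. It is letterwise if the original is, and $\calE_\pi$ holds for it if it held before. Let $U$ be its sum, and let $w=(t-nR,0,0)$ with the deleted coordinates removed.

Every altered position has $\rho_i\ge c$. On the event in~\eqref{weighted}, it follows that $\|U-w\|\le C(1+\Lambda)$, and so $e^{-\Lambda}\le Ce^{-c\|U-w\|}$. By Lemma~\ref{anti}, the expectation~\eqref{weighted} is at most
\[
C\sum_{v\in\mathbb Z^r}e^{-c\|v\|}\Pr\big(\calE_\pi,\ \|U-w-v\|_\infty\le1\big)\le C\omega_nn^{-\kappa}.
\]
This proves~\eqref{ball}.

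Finally, let $M$ codewords cover probability at least $1-\epsilon$. If $V=0$, then~\eqref{ball} gives $1-\epsilon\le o(1)+CMe^{-nR}n^{-\kappa}$, as required. If $V>0$, put $t_0=\log M-\kappa\log n$. Summing~\eqref{ball} over the codewords and over $t=t_0,t_0+1,\dots$ gives
\[
1-\epsilon\le\Pr(J<t_0)+C/\sqrt n .
\]
By the Berry--Esseen theorem, $t_0\ge nR+\sqrt{nV}\rmQ^{-1}(\epsilon)-C$. The same argument applies to letterwise codes with $3/4$ replaced by $1$. Theorem~\ref{third} is proved.

\section{Proof of Second-Order Asymptotics (Theorem~\ref{second})}\label{sec:second}
Let $J^*=\max_{k=0,1}\sum_i\jmath^{(k)}(Z_i)$. Then $(J^*-nR)/\sqrt n$ converges in law to $\max(G_0,G_1)$. The support of this limit is an interval, so its distribution function is less than $1-\epsilon$ to the left of $L^*$ and greater than $1-\epsilon$ to the right.

\subsection{Achievability Coding Theorem}
We start with a standard sensitivity argument (cf.~\cite{danskin}). Write $R(P')$ for the rate-distortion function of a source $P'$ on $\calZ$ close to $P$. A pair $(\lambda,\jmath)$ is feasible for $P$ exactly when $(\lambda,\jmath-\log(P'/P))$ is feasible for $P'$. Therefore
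\begin{equation}\label{support}
R(P')=\max_{(\lambda,\jmath)\text{ feasible for }P}\langle\jmath,P'\rangle-D(P'\|P).
\end{equation}
A maximizer $\jmath'$ satisfies $R(P')\le R+\langle\jmath',P'-P\rangle$. The maximizers stay bounded as $P'\to P$ (Appendix~A), and every limit point is a dual solution for $P$. Hence
\begin{equation}\label{lin}
R(P')\le\max_{k=0,1}\langle\jmath^{(k)},P'\rangle+o(\|P'-P\|).
\end{equation}

For each typical $N$, take an optimal test channel for $N/n$. Round it to a joint type $\hat\pi$ with the same source marginal, changing each entry by at most $1/n$. Then $nI(\hat\pi)\le nR(N/n)+C\log n$. Note that $I(\hat\pi)$ is the divergence of $\hat\pi$ from $\hat\pi(z)\hat\pi(a)\hat\pi(b|a,y)$. So the i.i.d.\ codeword built from $\hat\pi$ has joint type $\hat\pi$ with a given sequence of counts $N$ with probability at least $n^{-C}e^{-nI(\hat\pi)}$. In that case it nearly covers the sequence.

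Mix these codewords uniformly over the polynomially many $N$, and apply padding. By~\eqref{lin}, the result covers $z^n$ with probability at least $e^{-J^*-o(\sqrt n)}$, uniformly for bounded $\|u\|$. Let $L>L'>L^*$, and draw $\lceil e^{nR+L\sqrt n}\rceil$ such codewords. Each sequence with bounded $\|u\|$ and $J^*\le nR+L'\sqrt n$ is covered with probability tending to one. Since $\E\|u\|^2\le1$, the failure probability is eventually below $\epsilon$.

\subsection{Converse Coding Theorem}
We apply the non-asymptotic converse argument of~\cite{zm} to both endpoints. Identity~\eqref{com} holds for every dual solution. It shows that the sequences with $J>t$ covered by one codeword have probability at most $e^{-t}$. Taking $t=\log M+\log n$ gives
\[
1-\epsilon\le\Pr(J^*\le\log M+\log n)+2/n .
\]
Hence $\log M\ge nR+L^*\sqrt n-o(\sqrt n)$, and Theorem~\ref{second} is proved.

\section{Conclusion}\label{sec:conc}
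We have determined the logarithm of the minimum code size for the discrete Kaspi problem up to a bounded term at all regular distortion pairs. The coefficient of $\log n$ is $\frac12$, $\frac34$ or $1$. It is $\frac34$ exactly when the informed decoder gains at this order from using the whole side information sequence. At the remaining pairs, which lie on finitely many lines, we have determined only the second-order term. We have not treated continuous sources or the Fu--Yeung problem of~\cite{zm}.

\appendix
\subsection{Proof of Lemma~\ref{dual}}
We have $I(\pi)=\E_\pi\log[\pi(Y|A)\pi(X|A,Y,B)/P(Z)]$. By~\eqref{back}, for every feasible pair and every test channel,
\begin{equation}\label{gap}
I(\pi)=\E\jmath-\lambda\cdot\E_\pi\bd+\E_\pi\rho+D(\pi_{Y|A}\|W|\pi_A)+D(\pi_{X|AYB}\|W|\pi_{AYB}).
\end{equation}
If $\E_\pi\bd\le0$, the last four terms are nonnegative. Thus $\E\jmath\le R$.

For the reverse inequality, note that $I(\pi)=I(Y;A)+I(X;A,B|Y)$ is convex in $\pi$. By~\eqref{slater} and Lagrange duality, there is $\lambda\ge0$ with $I(\pi)+\lambda\cdot\E_\pi\bd\ge R$ for all $\pi$. For a distribution $q$ on pairs $(a,\psi)$, where $\psi:\calY\to\hat\calX_2$ is a Shannon strategy, let
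\[
\jmath(z)=-\log\sum_{a,\psi}q(a,\psi)e^{-\lambda\cdot\bd(x,a,\psi(y))}.
\]
Choose $q$ to minimize $\E\jmath$. Moving $q$ towards the point mass at $(a,\psi)$ shows that $\sum_y\nu(a,y,\psi(y))\le1$. So $(\lambda,\jmath)$ is feasible. Given $Z$, draw $(A,\Psi)$ with probability $q(a,\psi)e^{\jmath-\lambda\cdot\bd}$, and put $B=\Psi(Y)$. The resulting test channel satisfies
\[
I(\pi)\le I(Z;A,\Psi)\le\E\jmath-\lambda\cdot\E_\pi\bd .
\]
Hence $\E\jmath\ge R$. This argument did not use $R>0$.

Part (i) now follows from~\eqref{gap} and~\eqref{back}. For (ii), suppose that the exponent in~\eqref{fwd} depends only on $z$. Summing over $(a,b)$ shows that it is zero. Its mean is $R$, which contradicts $R>0$. For (iii), tightness gives
\[
\lambda_2\big(d_2(x,b)-d_2(x,b')\big)=\log\frac{W(x|a,y,b')}{W(x|a,y,b)}.
\]
A log-likelihood ratio vanishes if it is constant or if the corresponding divergence is zero.

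We also record that dual solutions are bounded, uniformly for sources near $P$. Apply~\eqref{gap} to a test channel that minimizes both distortions letter by letter. Since $I(\pi)\le\log|\calZ|$ and $\E\jmath\ge0$, condition~\eqref{slater} bounds $\lambda$. Feasibility then bounds $\jmath$ from above, and $\E\jmath\ge0$ bounds it from below.

\subsection{Proof of Lemma~\ref{reg}}
For an optimal $\pi$, consider the space of $\eta$ for which $\eta_1d_1+\eta_2d_2$ equals a function $f_\eta(z)$ on $\Omega_\pi$. It depends only on the set $\Omega_\pi$. By Lemma~\ref{dual}(ii), its dimension is at most one.

(i) At a pair that is not regular, this space is a line for some optimal $\pi$ with $\E_\pi\bd=0$. Then $\eta_1D_1+\eta_2D_2=\E f_\eta(Z)$. There are finitely many possible supports, and each gives one such line of pairs.

(ii) Let $\E_\pi\bd=0$ and let $\eta\ne0$ lie in the space. The bounds on $D_1$ and $D_2$ imply that $A$ is not constant and that $B$ is not a function of $Y$. Since $P$ has full support, $\eta_1\eta_2\ne0$. For used triples $(a,y,b)$ and $(a',y,b')$ with $a\ne a'$, and for all $x$,
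\[
\eta_1\big(1\{x=a\}-1\{x=a'\}\big)=-\eta_2\big(1\{x=b\}-1\{x=b'\}\big).
\]
There are two possibilities. In the first, $\eta_1=-\eta_2$ and $B=A$, so $\eta\cdot\bd$ is constant and hence zero. In the second, $\eta_1=\eta_2$, the letter $A$ takes exactly two values $a,a'$, and $B$ is always the other one. Then $D_1+D_2=2-P_X(a)-P_X(a')$. This is impossible, because both levels are below $1-\max_xP_X(x)$.

(iii) The dual solutions form a closed convex set, which is bounded by Appendix~A. By~\eqref{fwd}, any two of them satisfy $(\lambda'-\lambda)\cdot\bd=\jmath'-\jmath$ on $\Omega_\pi$. So they all lie on one line. Suppose the pair is regular. If $\E_\pi\bd=0$, then $\jmath'=\jmath$ by definition. If $\E_\pi\bd_k<0$, then $\lambda_k=\lambda_k'=0$, so $\lambda'-\lambda$ is a multiple of $\lambda$. This multiple is zero by Lemma~\ref{dual}(ii), and again $\jmath'=\jmath$.

\subsection{Proof of Lemma~\ref{upper}}
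We use Esseen's concentration inequality~\cite{esseen}, \cite[Lemma 7.17]{tv}. For every $s_0\in(0,1]$ and every random vector $U$ with characteristic function $\varphi$,
\[
\sup_w\Pr(\|U-w\|_\infty\le1)\le C\int_{\|s\|\le s_0}|\varphi(s)|\,ds,
\]
where $C$ depends only on $s_0$ and the dimension.

Let the summands $\xi_i$ have covariances $\Sigma_i$ and norms at most $b_0$, where $b_0\ge1$. Take $s_0=1/(2b_0)$. For $\|s\|\le s_0$ and an independent copy $\xi_i'$,
\[
|\varphi_i(s)|^2=\E\cos\big(s\cdot(\xi_i-\xi_i')\big)\le1-\tfrac12s^{\mathsf T}\Sigma_is .
\]
Thus $|\varphi(s)|\le e^{1/4}\exp(-s^{\mathsf T}(\Id+\Sigma)s/4)$. Integrating gives the bound $C\det(\Id+\Sigma)^{-1/2}$.

To obtain the exponential factor, tilt each summand by $e^{\tau\cdot\xi_i}$. Here $\tau=\pm\theta/(1+\sigma)$, with the sign of $\theta\cdot(w-\mu)$. Each density ratio is at least $e^{-2b_0}$, so the tilted covariance is at least $e^{-2b_0}\Sigma$. Also $\log\E e^{\tau\cdot(U-\mu)}\le C\tau^{\mathsf T}\Sigma\tau\le C$. The original probability is therefore at most $Ce^{-\tau\cdot(w-\mu)}$ times the tilted one, and the first bound applies to the latter.

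\subsection{Proof of Lemma~\ref{lower}}
Round $n\pi+v$ to an integer vector $\Gamma_0$ with marginal $N$, changing each entry by at most one. The integer vectors with zero $z$-marginal form a lattice of rank $h=|\Omega_\pi|-|\calZ|$. At least $cn^{h/2}$ of its points $\xi$ have norm at most $\sqrt n$. Their images $\langle F,\xi\rangle$ lie in $O(n^{k/2})$ unit cubes, so some cube receives at least $cn^{(h-k)/2}$ of them. Subtracting one of these points from the others shows that the set of lattice points with
\[
\|\xi\|\le2\sqrt n,\qquad\|\langle F,\xi\rangle\|_\infty\le1
\]
has at least that many elements. This set is symmetric, so at least half of its elements satisfy $\langle F',\xi\rangle\le0$.

For each such $\xi$, the vector $\Gamma'=\Gamma_0+\xi$ has positive entries and belongs to the required event. By Stirling's formula and the bound $D\le\chi^2$,
\[
\Pr(\Gamma=\Gamma')\ge c\,n^{-(|\Omega_\pi|-1)/2}e^{-nD(\Gamma'/n\|\pi)}\ge c\,n^{-(|\Omega_\pi|-1)/2}e^{-C\|v\|^2/n}.
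\]
Summing over $\xi$ proves the lemma.

\end{document}
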